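# Exact three-body scattering area and recombination threshold law of identical bosons in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the zero-energy problem of three identical bosons in two dimensions with contact interactions and scattering length $a$. The three-body scattering area $D$, recently defined by Liang, Yu, and Tan, turns out to be exactly zero in this model. For potentials of finite range $r_e$ we extend their 111-expansion from order $B^{-2}$ to order $B^{-4}$ in the hyperradius $B$, and show that the next three-body parameter first appears at order $B^{-6}\ln^{-3/4}B$. We derive their conjectured scaling together with its coefficient, $D\simeq D_\infty\ln^6(a/r_e)$, where $D_\infty$ is the scattering area at $a=\infty$. If a shallow dimer is the only two-body bound state, $D$ obeys the universal relation $\mathrm{Im}(1/D)=0.0481/a^2$. Because $D$ vanishes at zero range, the accepted threshold law for three-body recombination, $L_3\propto a^2/\ln^6(ka)$, has zero coefficient in that limit. The leading loss is in the $d$-wave channel, with $L_3\propto a^6T^2/|\ln T|^3$ at temperature $T$. We obtain its prefactor and the scale of its logarithm in closed form.

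## I. Introduction

The properties of a dilute two-dimensional (2D) Bose gas are set by a few collision parameters. For two bosons of mass $m$ with relative wave number $k_2$, the $s$-wave phase shift satisfies

$$\cot\delta_s=\frac2\pi\ln\frac{k_2a}{2e^{-\gamma}}+\frac{r_s}{2}k_2^2+c_sk_2^4+\cdots,\tag{1}$$

where $\gamma$ is Euler's constant, $r_s$ is the effective range, and $c_s$ is the shape parameter.

Three-body parameters can be read off from the zero-energy wave function at large distances, as Tan showed in three dimensions [1]. Liang and Tan [2] treated 2D bosons with $a=\infty$ or $0$, for which the wave function behaves as $1-D_\infty/(4\pi^2B^2)$. For finite $a$, Liang, Yu, and Tan [3] found the 111-expansion, valid when all three pair distances are large:

$$\phi^{(3)}=T^{(0)}-\frac{3\pi r_s}{8B^2}-\frac{D}{4\pi^2B^2\ln^3\widetilde B}\left[1+O\!\left(\frac1{\ln\widetilde B}\right)\right].\tag{2}$$

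Here $\widetilde B=8B/(3\sqrt3\,a)$, and $T^{(0)}=\ln^3\widetilde B+\cdots$ is an explicit cubic polynomial in $\ln\widetilde B$. They summed the logarithms at order $B^{-2}$ with a Mellin transform and related $\mathrm{Im}D$ to recombination. They also conjectured that $D\sim D_\infty\ln^6(a/r_e)$ as $a\to\infty$ or $0$. They did not evaluate $D$ for any interaction.

Recombination in 2D has been studied with a single hyperspherical channel [4] and by numerical solution of integral equations [5,6]. Reference [6] found that the $d$ wave dominates over most of the energy range shown there. D'Incao, Anis, and Esry [7] used the WKB method to derive the law $k^{2K}a^{2K+2}/|\ln ka|^{2p}$ for a channel with hyperangular momentum $K$. They found $p=3$ for the lowest $s$-wave channel and $p=3/2$ for the lowest $d$-wave channel. The prefactors were assumed to be universal and were left to numerical fits. In three dimensions, by contrast, the threshold problem has been solved exactly [8,9].

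In this paper we give the exact 2D solution and show that $D=0$ for contact interactions (Sec. II). We then extend Eq. (2) and determine how $D$ depends on $a$ and $r_e$ (Sec. III). Finally we derive the recombination law (Sec. IV).

Our method builds on the Mellin-space differential equation of Ref. [3] and on the hyperangular functions of Refs. [10,11]. The solutions in Sec. II are exact. Sections III and IV use matched asymptotic expansions, as Refs. [1–3] do, and we do not prove remainder bounds for them.

## II. Exact zero-energy wave functions for contact interactions

Let $\mathbf s_1=\mathbf r_2-\mathbf r_3$ and $\mathbf R_1=\mathbf r_1-(\mathbf r_2+\mathbf r_3)/2$, with cyclic permutations for the other pairs. Set $\mathbf x_i=\sqrt3\,\mathbf s_i/2$, $B^2=x_i^2+R_i^2$, and $\sin\alpha_i=R_i/B$. The polar angle of $\mathbf R_i$ is $\varphi_i$, and $\theta_i$ is the angle between $\mathbf s_i$ and $\mathbf R_i$. We drop the subscript when $i=1$.

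The kinetic energy is $-(3\hbar^2/4m)\nabla^2$, where $\nabla^2$ acts on the four-dimensional vector $\mathbf X=(\mathbf x,\mathbf R)$. We define

$$b=\frac{4e^{-\gamma}}{\sqrt3\,a},\qquad u=\frac{bB}2,\qquad v=\frac{bR}2,$$

so that $\widetilde B=\tfrac43e^\gamma u$. Similarly, $\widetilde R=\tfrac43e^\gamma v$.

A zero-energy wave function is harmonic wherever no two particles coincide. Its average over the direction of $\mathbf s$ behaves at $s\to0$ as

$$\bar\phi=F(\mathbf R)\ln(s/a)+\mathcal B[\phi](\mathbf R)+o(1),\tag{3}$$

which defines $F$ and $\mathcal B$. The contact condition is $\mathcal B[\phi]=0$. In the absence of a three-body force, $\phi$ grows at most like a power of $|\ln B|$ as $B\to0$ [11]. We call such solutions *regular*.

The dimer has wave function $K_0(bx)$ and binding energy $E_2=3\hbar^2b^2/4m$. An outgoing atom-dimer wave with angular momentum $L$ and amplitude $A$ is a term $-AK_0(bx)H_L^{(1)}(bR)e^{\mathrm iL\varphi}$ for each pair. It contributes $AH_L^{(1)}(bR)e^{\mathrm iL\varphi}$ to $F$. Since $\int K_0^2(bx)\,d^2x=\pi/b^2$, the three such waves carry the flux

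$$\mathcal J\equiv\oint\mathrm{Im}(\phi^*\partial_B\phi)\,dS=12\pi|A|^2/b^2.\tag{4}$$

### A. Special functions

For an integer $L\ge0$ and complex $\nu$, define the symmetric harmonic function

$$\Psi_\nu=-\frac{\Gamma(-\nu)\Gamma(\nu+L+1)}{2\,L!}\,u^{2\nu}\sum_{i=1}^3\left(v_ie^{\mathrm i\varphi_i}\right)^L{}_2F_1(-\nu,\nu+L+1;L+1;\sin^2\alpha_i).\tag{5}$$

For $L=0$ it equals $\frac{\pi u^{2\nu}}{2\sin\pi\nu}\sum_iP_\nu(\cos2\alpha_i)$.

As $s\to0$, the terms $i=2,3$ have $\mathbf R_i\to-\mathbf R/2$. For the term $i=1$ we use [12]

$${}_2F_1(c,d;c+d;z)\simeq-\frac{\Gamma(c+d)}{\Gamma(c)\Gamma(d)}\,[\ln(1-z)+\psi(c)+\psi(d)+2\gamma],\qquad z\to1,$$

where $\psi$ is the digamma function. The result is

$$F=v^{2\nu+L}e^{\mathrm iL\varphi},\qquad\mathcal B[\Psi_\nu]=\left(\lambda_L-\tfrac12\partial_\nu\right)v^{2\nu+L}e^{\mathrm iL\varphi},\tag{6}$$

with

$$\lambda_L=\tfrac12[\psi(-\nu)+\psi(\nu+L+1)]-\chi_L,$$

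$$\chi_L=\left(-\tfrac12\right)^L\frac{\Gamma(-\nu)\Gamma(\nu+L+1)}{L!}\,{}_2F_1\!\left(-\nu,\nu+L+1;L+1;\tfrac14\right).\tag{7}$$

Let $w_L(\nu)$ solve $w_L'=-2\lambda_Lw_L$. For any analytic $q(\nu)$ and any contour $C$, integration by parts gives

$$\mathcal B\!\left[\int_Cq\,w_L\Psi_\nu\,d\nu\right]=\frac{e^{\mathrm iL\varphi}}2\left\{\int_Cq'w_Lv^{2\nu+L}d\nu-\Big[q\,w_Lv^{2\nu+L}\Big]_{\partial C}\right\}.\tag{8}$$

Therefore $\int_Cw_L\Psi_\nu\,d\nu$ is an exact solution whenever $C$ is closed or $w_L$ vanishes at its ends.

To construct $w_L$, put $\zeta=\nu+(L+1)/2$. For $|\mathrm{Re}\,\zeta|<(L+1)/2$,

$$\chi_L=\int_{-\infty}^\infty e^{\zeta\tau}g_L(\tau)\,d\tau,\qquad g_L(\tau)=\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{\cos L\theta}{2\cosh(\tau/2)+\cos\theta}.\tag{9}$$

Indeed, expanding in powers of $\cos\theta$ turns the $\tau$ integrals into beta functions and reproduces the series in Eq. (7). Hence

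$$w_L=\frac{\Gamma(-\nu)}{\Gamma(\nu+L+1)}M_L,\qquad\ln M_L=4\int_0^\infty g_L(\tau)\frac{\sinh\zeta\tau}{\tau}\,d\tau.\tag{10}$$

These satisfy $M_L'=2\chi_LM_L$ and $w_L(\nu)\,w_L(-L-1-\nu)=1$. We continue them analytically from the strip into the upper and lower half planes. Three properties will be needed.

**(a) Singular points.** At $\nu=n=0,1,2,\dots$, the function $\chi_L$ has a simple pole with residue $-\sigma_{nL}$, where

$$\sigma_{nL}=(-1)^n\left(-\tfrac12\right)^LP_n^{(L,0)}\!\left(\tfrac12\right)$$

and $P_n^{(L,0)}$ is a Jacobi polynomial. Correspondingly, $g_L=\sum_n\sigma_{nL}e^{-[n+(L+1)/2]\tau}$ for $\tau>0$, and Eq. (10) becomes

$$M_L=\prod_{n=0}^\infty\left(\frac{n+L+1+\nu}{n-\nu}\right)^{2\sigma_{nL}}.\tag{11}$$

Near $\nu=n$, therefore, $w_L$ is $(n-\nu)^{-p_{nL}}$ times a nonzero analytic function, where $p_{nL}=1+2\sigma_{nL}$. In particular,

$$p_{00}=3,\qquad p_{10}=0,\qquad p_{20}=\tfrac34,\qquad p_{02}=\tfrac32.$$

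The first and last of these are the exponents of Ref. [7]. Near the origin, $w_L\simeq(\mu_L/L!)(-\nu)^{-p_{0L}}$ with

$$\mu_L=(L+1)^{2\sigma_{0L}}\prod_{n=1}^\infty\left(1+\frac{L+1}n\right)^{2\sigma_{nL}}.\tag{12}$$

The products give $\mu_0\approx0.5194$, $\mu_2\approx0.797$, and $w_0(1)\approx-1.481$.

**(b) Large $|\mathrm{Im}\,\nu|$.** We have $g_L(\tau+2\pi\mathrm i)=(-1)^{L+1}g_L(\tau)$, and the only cut in $0<\mathrm{Im}\,\tau<2\pi$ joins $2\pi\mathrm i/3$ to $4\pi\mathrm i/3$. Shifting the contour in Eq. (9) by $2\pi\mathrm i$ expresses $[1+(-1)^Le^{2\pi\mathrm i\zeta}]\chi_L$ as an integral around this cut. Hence $\chi_L=O(e^{-2\pi|\mathrm{Im}\,\nu|/3})$ uniformly in $\mathrm{Re}\,\nu$.

It follows that $M_L$ tends exponentially fast to a constant in each half plane. Dirichlet's integral in Eq. (10) gives these constants as $e^{\pm\mathrm i\delta_L}$, where

$$\delta_L=2\pi g_L(0)=\frac{2\pi}{\sqrt3}\left(\sqrt3-2\right)^L.\tag{13}$$

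As a check, the constant $\beta\approx0.4256-0.2248\,\mathrm i$ computed numerically in Ref. [3] should equal $-e^{-\mathrm i\delta_0}/(4\mu_0)$, and it does.

**(c) Dimer waves.** Toward $\infty_\pm\equiv\infty\,e^{\pm\mathrm i\pi/4}$, the weight $w_L$ decays faster than any exponential, while $\Psi_\nu$ grows at most exponentially. Contours may therefore end at $\infty_\pm$, and the limit $s\to0$ may be taken under the integral.

With $M_L$ replaced by 1, the integral $\int_{\infty_-}^{\infty_+}w_Lv^{2\nu+L}d\nu$ is the Mellin–Barnes representation of $2\pi\mathrm i\,J_L(bR)$. Its saddle points at $\nu\simeq\pm\mathrm iv$ produce the two Hankel functions. By (b), restoring $M_L$ multiplies these by $e^{\pm\mathrm i\delta_L}$ at large $R$. A contour ending at $\infty_+$ thus carries an outgoing dimer wave with amplitude

$$A=\mathrm i\pi e^{\mathrm i\delta_L}.\tag{14}$$

The nonoscillating terms are found by moving the finite part of the contour to the left when $u\gg1$, and to the right when $u\ll1$.

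### B. Wave functions at all distances

**Step 1: The regular $s$-wave solution.** Since $p_{00}=3$ is an integer, $w_0$ is single-valued around $\nu=0$ and the contour can be closed there. Thus

$$\phi_0=-\frac1{2\mu_0}\operatorname*{Res}_{\nu=0}\,w_0\Psi_\nu\tag{15}$$

is an exact solution for every $B>0$. It is a cubic polynomial in $\ln B$ with leading term $\ln^3\widetilde B$, so it is regular.

Expanding Eq. (7) gives

$$\lambda_0=\frac3{2\nu}-\gamma-\ln\frac43+4\omega\nu+\cdots,\qquad4\omega=\frac{\pi^2}6-\mathrm{Li}_2\!\left(\tfrac14\right).$$

The function $F$ belonging to $\phi_0$ is therefore

$$F_0=\ln^2\widetilde R-2\omega.\tag{16}$$

The term $T^{(0)}$ of Ref. [3] is a harmonic polynomial in $\ln B$ with the same $F$. It can differ from $\phi_0$ only by a constant, which the contact condition sets to zero. So for contact interactions the leading term of the 111-expansion is the *entire* wave function. There is no $B^{-2}$ term and no dimer wave, and

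$$\boxed{D=0\quad\text{for contact interactions.}}\tag{17}$$

No regular solution can have another value of $D$. Suppose $\phi$ is regular, has the form (2) with $r_s=0$, and contains no incoming dimer wave. The Wronskian $\oint(\phi_0\partial_B\phi-\phi\,\partial_B\phi_0)\,dS$ is independent of $B$, because both functions obey the same contact condition. It tends to zero as $B\to0$. At large $B$ its nonoscillating part tends to $D$. Hence $D=0$.

The three-atom part of Eq. (2) carries the flux $\mathrm{Im}D$. Conservation of flux then requires

$$\mathrm{Im}D=-12\pi|A|^2/b^2,\tag{18}$$

as in Ref. [3], so $A=0$ as well.

The vanishing of $A$ can be checked independently. Equation (27) of Ref. [4] expresses the recombination amplitude as a multiple of

$$\int_0^\infty J_0(bR/2)\,K_0(\sqrt3\,bR/2)\,F(R)\,R\,dR.$$

For $F=v^{2\nu}$ this integral equals $b^{-2}\Gamma(1+\nu)^2P_\nu(\frac12)$. For $F=F_0$ it is therefore proportional to $\operatorname{Res}_0M_0\chi_0=\frac12\operatorname{Res}_0M_0'=0$.

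**Step 2: The singular $s$-wave solution.** Near $\nu=-1$ we have $w_0\simeq(\nu+1)^3/\mu_0$ and $\Psi_\nu\simeq-3u^{2\nu}/[2(\nu+1)]$. A contour may start at this zero of $w_0$, so

$$\phi_+=\frac{2\mu_0b^2}3\int_{-1}^{\infty_+}w_0\Psi_\nu\,d\nu\tag{19}$$

is an exact solution. In the notation of Ref. [3] it equals $B^{-2}\sum_iG_2(\widetilde B,\alpha_i)$, whose real part was used there at large $B$.

The end point and Eq. (14) give

$$\phi_+=\frac{1+O(1/\ln u)}{B^2\ln^3u}\quad\text{for both }u\gg1\text{ and }u\ll1,\qquad A_+=\frac{2\pi\mathrm i}3\mu_0b^2e^{\mathrm i\delta_0}.\tag{20}$$

For $u\ll1$ the contour passes above the pole at $\nu=0$, which gives

$$\mathrm{Im}\,\phi_+=\tfrac{4\pi}3\mu_0^2b^2\,\phi_0+o(1).\tag{21}$$

**Step 3: The regular $d$-wave solution.** For $L=2$ the origin is a branch point, and the contour cannot be closed. We take a loop that comes from $\infty_+$, encircles the origin, and returns to $\infty_+$. Up to a constant factor, this is the Hadamard finite part (f.p.) of an integral starting at the origin.

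Near the origin,

$$w_2\Psi_\nu\simeq-\frac{\mu_2b^2}{16}\,Y_2\,(-\nu)^{-5/2}u^{2\nu},\qquad Y_2=\sum_iR_i^2e^{2\mathrm i\varphi_i}.$$

Also, for $u>1$,

$$\mathrm{f.p.}\!\int_0^{-\infty}(-\nu)^{-5/2}u^{2\nu}d\nu=-\Gamma(-\tfrac32)\,(2\ln u)^{3/2}.$$

The solution normalized to $Y_2\ln^{3/2}u$ at large $B$ is therefore

$$\phi_2=\frac{3\sqrt2}{\sqrt\pi\,\mu_2b^2}\,\mathrm{f.p.}\!\int_0^{\infty_+}w_2\Psi_\nu\,d\nu,\qquad|A_2|^2=\frac{18\pi}{\mu_2^2b^4}.\tag{22}$$

It is regular, being $O(B^2|\ln B|^{3/2})$ at small $B$.

The same calculation with a general exponent $p$ gives an amplitude proportional to $1/\Gamma(-p)$. This is why recombination at threshold occurs for $p=3/2$ and is absent for $p=3$.

**Step 4: Atom-dimer scattering.** For any $L$, run the contour from $\infty_-$ to $\infty_+$, crossing the real axis between $-L-1$ and $0$. The resulting solution is regular, and its three-atom part decays at large $B$. Its dimer wave is proportional to $e^{\mathrm i\delta_L}H_L^{(1)}+e^{-\mathrm i\delta_L}H_L^{(2)}$. Thus Eq. (13) gives, modulo $\pi$, the exact atom-dimer phase shifts at the breakup threshold.

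## III. Effects of a finite interaction range

We now consider short-range potentials of the class studied in Ref. [3]. In this section $L=0$ and $w\equiv w_0$.

At fixed $s$ and large $R$, the pair obeys the two-body Schrödinger equation with $k_2^2$ replaced by $\frac34\nabla_R^2$. Matching to Eq. (1) replaces the contact condition by

$$\mathcal B[\phi]=-\frac{3\pi r_s}{16}\nabla_R^2F-\frac{9\pi c_s}{32}\nabla_R^4F+\cdots.\tag{23}$$

In addition, a $d$-wave component $F_d(R)\,\frac{s^2}8\cos2\theta$ must be accompanied by the singular term

$$-F_d(R)\,\frac{4a_d}{\pi s^2}\cos2\theta,\tag{24}$$

where $a_d$ is the $d$-wave scattering parameter of Ref. [3]. Since $F_d\sim R^{-2}\ln^2R$, this term first enters at order $B^{-4}$. Energy corrections to it, and higher partial waves, enter at order $B^{-6}$ or beyond.

We will need to invert $\mathcal B$. Let $\nu_*=1$ or $-2$. At these points $w$ is analytic and nonzero because $p_{10}=0$, and $\Psi_\nu$ is analytic because $\sum_i\cos2\alpha_i=0$. Let $S(\nu)$ have a pole at $\nu_*$, and write the principal part of $2S/w$ as $q'+c/(\nu-\nu_*)$, where $q$ is a polynomial in $1/(\nu-\nu_*)$ without constant term. Equation (8) then shows that

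$$\mathcal X=\operatorname*{Res}_{\nu_*}\,(q\,w\Psi_\nu)+c\int_{\nu_*}w\Psi_\nu\,d\nu\quad\text{satisfies}\quad\mathcal B[\mathcal X]=\operatorname*{Res}_{\nu_*}\,Sv^{2\nu}.\tag{25}$$

The integral may end at any zero of $w$, such as $-3$ or $\infty_+$.

### A. The 111-expansion through order $B^{-4}$

**Step 1: Order $B^{-2}$.** We have $\nabla_R^2F_0=2/R^2$, and $B^{-2}$ is harmonic with $F=0$. Hence

$$T^{(-2)}=-\frac{3\pi r_s}{8B^2}-\frac{\mu_0b^2D}{6\pi^2}\int_{-1}^{-3}w\Psi_\nu\,d\nu.\tag{26}$$

This is the result of Ref. [3], written as a real integral. The choice of the end point $-3$ affects only the order $B^{-6}$.

**Step 2: The $d$-wave source.** Define $W=-w/(2\mu_0)$, $\eta(\nu)=-\pi P_\nu^2(\frac12)/\sin\pi\nu$, and the harmonic function

$$G_\nu=-\frac{\pi u^{2\nu}}{\sin\pi\nu}\sum_iP_\nu^2(\cos2\alpha_i)\cos2\theta_i.$$

Here $P_\nu^2(z)=(1-z^2)P_\nu''(z)$ is the associated Legendre function. As $s\to0$, $G_\nu\simeq v^{2\nu}(R/x)^2\cos2\theta$ and $\mathcal B[G_\nu]=2\eta(\nu)v^{2\nu}$. The function $G_\nu$ is analytic at $\nu=-2$.

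Applying the Legendre addition theorem to the terms $i=2,3$ of Eq. (15) gives

$$F_d=-6R^{-2}\operatorname*{Res}_{\nu=0}\,W\eta\,v^{2\nu}.$$

Its leading term is $-2R^{-2}\ln^2\widetilde R$, as in Ref. [3]. The singularity (24) is then supplied by

$$T_d=\frac{9a_db^4}{8\pi}\operatorname*{Res}_{\nu=-2}\,W(\nu+2)\,\eta(\nu+2)\,G_\nu.\tag{27}$$

**Step 3: The $s$-wave sources.** We must cancel $\mathcal B[T_d]$ and reproduce the $c_s$ term in Eq. (23), in which $\nabla_R^4F_0=8/R^4$. Both are achieved by a function $T_s$, defined as $\mathcal X$ of Eq. (25) with $\nu_*=-2$, end point $-3$, and

$$S=-\frac{9b^4}{4\pi}\left[a_d\,W(\nu+2)\,\eta(\nu+2)\,\eta(\nu)+\frac{\pi^2c_s}{16(\nu+2)}\right].\tag{28}$$

The last source is the $r_s$ term acting on Eq. (26). Since $\nabla_R^2v^{2\nu}=b^2\nu^2v^{2\nu-2}$, Eq. (8) shows that it is reproduced through order $B^{-4}$ by

$$T_D=\frac{\mu_0b^4r_sD}{16\pi}\int_{-2}^{-3}d\nu\,w(\nu)\Psi_\nu\int_{-2}^{\nu}dt\,(t+1)^2\frac{w(t+1)}{w(t)}.\tag{29}$$

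**Step 4: Homogeneous terms.** Consider a term of order $B^{2\nu}\ln^jB$ with $-3<\nu<-1$, where $\lambda_0$ has no pole. If its $F$ is nonzero, Eq. (6) gives $\mathcal B\simeq-F\ln v\neq0$. If $F=0$, it must be built on a hyperspherical harmonic of degree 1 or 2, and none of these is Bose symmetric with $L=0$. So no homogeneous term exists in this range.

The next one comes from a contour starting at $\nu=-3$, where $w\propto(\nu+3)^{3/4}$ and $\Psi_\nu$ has a simple pole. It behaves as $B^{-6}\ln^{-3/4}B\,\sum_iP_2(\cos2\alpha_i)$, and its coefficient is the next three-body parameter.

**Summary.** For any $\varepsilon>0$,

$$\boxed{\phi^{(3)}=T^{(0)}+T^{(-2)}+T_d+T_s+T_D+O(B^{-6+\varepsilon}).}\tag{30}$$

The order $B^{-4}$ is fixed, to all orders in $1/\ln B$, by $a$, $r_s$, $c_s$, $a_d$, and $D$. Its largest term is

$$\frac{6a_d\ln^2\widetilde B}{\pi B^4}\sum_i\tan^2\!\alpha_i\,(2+\cos2\alpha_i)\cos2\theta_i.$$

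### B. The scattering area at large $|\ln(a/r_e)|$

For $a\gg r_e$, Eqs. (23) and (24) are expansions in the range. They hold at all $B\gg r_e$, whether $B$ is smaller or larger than $a$. We assume that there is no two-body resonance in a higher partial wave.

Through order $r_e^2$, not counting logarithms, the solution without an incoming dimer is

$$\phi^{(3)}=\phi_0-\frac{3\pi r_s}{8B^2}-\frac D{4\pi^2}\phi_+,\qquad B\gg r_e.\tag{31}$$

The second term solves the first-order problem exactly at every $B$. The omitted homogeneous solutions are at least as singular as $B^{-6}$, up to logarithms, so their coefficients are of higher order in $r_e$.

**Imaginary part of $D$.** Only $\phi_+$ contains a dimer wave, so $A=-DA_+/4\pi^2$. If there are no deeper dimers, Eq. (18) gives $\mathrm{Im}D=-\mu_0^2b^2|D|^2/3\pi$. Equivalently,

$$\boxed{\mathrm{Im}\frac1D=\frac{16e^{-2\gamma}\mu_0^2}{9\pi a^2}\approx\frac{0.0481}{a^2}.}\tag{32}$$

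The same relation follows from Eq. (21) by requiring that Eq. (31) be real at $B\ll a$, up to an overall phase.

Thus $D$ lies on a universal circle in the complex plane, and $|D|\le20.8\,a^2$. The corrections to Eq. (32) are of relative order $r_e^2/a^2$ times logarithms, provided $D$ is not accidentally small.

**Magnitude of $D$.** Let the potentials approach smoothly a point with $a=\infty$ or $0$ and finite $D_\infty$. Put $\Lambda=\ln(r_e/a)$, so that the distance from that point is $O(1/\Lambda)$. At fixed $B/r_e$, the suitably normalized wave function has an expansion in $1/\Lambda$. Its first term is the wave function of Ref. [2], which behaves as $1-D_\infty/(4\pi^2B^2)$ at $B\gg r_e$.

We now expand Eq. (31) in the same way. When $a\to0$, we use the real integral of Eq. (26) in place of $\phi_+$. At fixed $B/r_e$,

$$\phi_0=\Lambda^3[1+O(1/\Lambda)],\qquad\phi_+=B^{-2}\Lambda^{-3}[1+O(1/\Lambda)].$$

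The effective range is $r_s=\frac4\pi\int_0^{r_e}[\ln^2(s/a)-\phi(s)^2]\,s\,ds$, where $\phi(s)=O(\Lambda)$ is the zero-energy two-body function. Hence $r_s=O(\Lambda^2r_e^2)$.

After division by $\Lambda^3$, the coefficient of $B^{-2}$ in Eq. (31) is $-D/(4\pi^2\Lambda^6)$, with corrections of order $1/\Lambda$. Matching the two expansions gives

$$\boxed{D=\ln^6(a/r_e)\left[D_\infty+O\!\left(r_e^2/|\Lambda|\right)\right].}\tag{33}$$

This is the scaling conjectured in Ref. [3], with coefficient equal to one. It also shows that $D/a^2\to0$ as $r_e/a\to0$, in agreement with Eq. (17).

If the shallow dimer is the only bound state and $D_\infty\ne0$, Eqs. (32) and (33) give

$$\mathrm{Im}D\simeq-0.0481\,\frac{D_\infty^2\ln^{12}(a/r_e)}{a^2}.\tag{34}$$

At large $a$ this decreases with $a$, whereas dimensional analysis would suggest growth as $a^2$.

## IV. Implications for three-body recombination

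Consider a collision with energy $E=3\hbar^2k^2/4m=\epsilon E_2$, where $\epsilon\ll1$. The incoming state is $6^{-1/2}\sum_Pe^{\mathrm i\mathbf k\cdot P\mathbf X}$, summed over permutations.

The probability current is $(3\hbar/2m)\,\mathrm{Im}(\phi^*\nabla\phi)$, and $d^2s\,d^2R=\frac43d^4X$. A nondegenerate gas of $N$ atoms contains $N^3/6$ triples, and each event removes three atoms. The rate constant in $d\rho/dt=-L_3\rho^3$, where $\rho$ is the density, is therefore

$$L_3(E)=\frac\hbar m\langle\mathcal J\rangle,\tag{35}$$

where the brackets denote an average over the unit three-sphere, here over $\hat{\mathbf k}$.

### A. Matching to the incoming wave

For each symmetric harmonic polynomial $Y$ of degree $K$, the incoming state contains the term

$$\sqrt6\,\mathrm i^K\,\frac{Y(\hat{\mathbf X})Y^*(\hat{\mathbf k})}{\langle|Y|^2\rangle}\,\frac{2J_{K+1}(kB)}{kB}.$$

The only such polynomials with $K\le2$ are $Y_0=1$, $Y_2$, and $Y_2^*$, with $\langle|Y_2|^2\rangle=3/2$. All others contribute $O(\epsilon^3)$ to the rate, up to logarithms. Below, $L=0$ or $2$ and $p=p_{0L}$.

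At $kB\ll1$ the scattering state contains $C_L\phi_L$, and we need the coefficient $C_L$. By Green's identity on the three-sphere, the projection of $\Psi_\nu$ on $Y_L$ is proportional to $u^{2\nu}/[\nu(\nu+L+1)]$. We expand this and $w_L$ to first order in $\nu$, using

$$\chi_L=-\sigma_{0L}\left[\frac1\nu+\gamma+\psi(L+1)+\ln\frac34+O(\nu)\right].$$

The projection of $\phi_L$ at large $u$ is then $Y_L(\ln u+h_L)^p\,[1+O(\ln^{-2}u)]$, where

$$2h_L=\gamma-\psi(L+2)-(p-1)\left[\gamma+\psi(L+1)+\ln\tfrac34\right].$$

At $B\sim1/k$ the interaction is weak, of order $1/\mathcal L$ with $\mathcal L\simeq\ln(b/k)$. To first order it shifts the hyperangular index from $L$ to $L+p/\mathcal L$, as the local exponent of $B^L\ln^pu$ shows. Up to a phase, the radial function is therefore $2J_{L+1+p/\mathcal L}(kB)/(kB)$. At small $kB$ this becomes

$$\frac{(kB/2)^L}{(L+1)!}\left\{1+\frac p{\mathcal L}\left[\ln\frac{kB}2-\psi(L+2)\right]\right\}.$$

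The expression in braces matches $(\ln u+h_L)^p/\mathcal L_L^p$ if $\mathcal L_L=\ln(b/k)+h_L+\psi(L+2)$. Explicitly,

$$\mathcal L_0=\tfrac12\ln\tfrac1\epsilon+\tfrac12+\ln\tfrac43,\qquad\mathcal L_2=\tfrac12\ln\tfrac1\epsilon+\tfrac{13}{24}+\tfrac14\ln\tfrac43.\tag{36}$$

Other incoming harmonics feed $C_L$ at relative order $1/\mathcal L$. They are orthogonal to $Y_L$, so they affect $\langle|C_L|^2\rangle$ only at relative order $\mathcal L^{-2}$. To this accuracy,

$$\langle|C_0|^2\rangle=\frac6{\mathcal L_0^6},\qquad\langle|C_2|^2\rangle=\frac{k^4}{144\,\mathcal L_2^3}.\tag{37}$$

### B. Partial rates

Combining Eqs. (4), (22), (35), and (37), and adding the channels $L=\pm2$, we obtain

$$L_3^{(d)}(E)=\frac{3\pi^2}{\mu_2^2}\,\frac\hbar{mb^2}\,\frac{\epsilon^2}{\mathcal L_2^3}\left[1+O(\mathcal L^{-2})\right].\tag{38}$$

In the $s$ wave the contact amplitude vanishes at order $\epsilon^0$, so we go to order $\epsilon$. The function $[1-\epsilon u^2/(2\nu+2)]\Psi_\nu$ solves the free equation at energy $E$ to this order. Inserting it in Eq. (15) and using Eq. (8) leaves the mismatch

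$$\mathcal B=-\epsilon\operatorname*{Res}_{\nu=1}\,Sv^{2\nu},\qquad S=\frac{w(\nu-1)}{8\mu_0\nu^2}.$$

We cancel it by adding $\epsilon\mathcal X$ from Eq. (25), with $\nu_*=1$ and end point $\infty_+$. The added term is regular. Its dimer amplitude is $\mathrm i\pi e^{\mathrm i\delta_0}c\,\epsilon$, where

$$c=\frac1{4\mu_0}\operatorname*{Res}_{\nu=1}Q,\qquad Q=\frac{w(\nu-1)}{\nu^2w(\nu)}.$$

Put $t=\nu-1$ and $y=\ln\frac43$. At $z=\frac12$ the Legendre functions have the expansions

$$P_t=1-yt-\mathrm{Li}_2(\tfrac14)\,t^2+\cdots,\qquad P_{1+t}=\tfrac12-\tfrac12(1+y)t+\tfrac12\left[1-3y-\mathrm{Li}_2(\tfrac14)\right]t^2+\cdots.$$

The differential equation for $w$ then gives

$$\frac{Q'}Q=\frac{2\pi}{\sin\pi\nu}\left[P_\nu(\tfrac12)+P_{\nu-1}(\tfrac12)\right]=-\frac3t+(1+3y)-(12\omega+1-3y)\,t+\cdots.$$

Since $Q\simeq-\mu_0/[w(1)\,t^3]$, we find

$$c=\frac{12\omega-9y-9y^2}{8w(1)}\approx-0.0673.\tag{39}$$

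Including the range correction (31), with $|D|\ll a^2$, the $s$-wave rate into the shallow dimer is

$$L_3^{(s)}(E)\simeq\frac{72\pi^3\hbar}{mb^2\mathcal L_0^6}\left|\frac{\mu_0b^2D}{6\pi^2}-c\,\epsilon\right|^2.\tag{40}$$

For $D\ne0$ and $\epsilon\to0$, this reduces to $6\hbar|\mathrm{Im}D|/(m\mathcal L_0^6)$, in agreement with Ref. [3].

### C. The universal threshold law

For contact interactions $D=0$, and $L_3^{(s)}\approx10.1\,\hbar\epsilon^2/(mb^2\mathcal L_0^6)$. The universal $s$-wave prefactor in the WKB law of Ref. [7] is therefore zero. The $d$ wave dominates all the way down to threshold, by a factor of order $\mathcal L^3$.

We average Eq. (38) with the weight $Ee^{-E/k_BT}$. This replaces $E^2$ by $6(k_BT)^2$ and, to the stated accuracy, $\ln E$ by $\ln k_BT+\psi(4)$. For a nondegenerate gas with $k_BT\ll E_2$,

$$\boxed{L_3(T)=\frac{27\pi^2e^{2\gamma}}{\mu_2^2}\,\frac{\hbar a^2}m\,\frac{(k_BT/E_2)^2}{\ln^3(\xi E_2/k_BT)}\left[1+O\!\left(\ln^{-2}\frac{E_2}{k_BT}\right)\right],}\tag{41}$$

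where $\xi=\frac2{\sqrt3}e^{\gamma-3/4}\approx0.971$ and the numerical prefactor is about $1.33\times10^3$.

At finite range, Eq. (40) restores $s$-wave dominance when $\epsilon\lesssim0.1\,|D|/(a^2\mathcal L^{3/2})$, with $D$ given by Eq. (33). This is consistent with the $\ln^{-6}(ka)$ behavior found in Ref. [7] for a finite-range potential with $a$ about ten van der Waals lengths.

Reference [6] reports that its total rate approaches the $s$-wave rate of Ref. [5] at the lowest energies. Our result excludes this at strictly zero range. A finite momentum cutoff would generate a nonzero $D$ and could account for the difference, but we have not examined those numerical calculations.
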